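\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\bF{\mathbf{F}}
\def\vG{\varGamma}
\def\hgF{{}_2F_1}
\def\eop{\hfill $\Box$ \par\medskip}

\title{\bf Positivity and Rationality for Hypergeometric \\
Series with Gamma Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$, $q$, $r$ be positive integers with $p+q<r$, let $a$, $b$ be real, and let
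$0<x<1$. A theorem of Iwasaki says that $\hgF(pw+a,qw+b;rw;x)$ has a gamma product
formula for only finitely many, effectively computable, triples $(a,b;x)$, all with
$a$, $b$ rational and $x$ algebraic. We give a short self-contained proof, whose main
step is to evaluate two recurrences at the single point $w=-a/p$. The proof also
shows that both $p$ and $q$ divide $r$. As a supplement we answer a question of
Iwasaki by showing that this region contains only finitely many primitive solutions.
\end{abstract}

\section{Introduction} \label{sec:intro}

Ebisu \cite{Ebisu} derived a large number of special values of the Gauss series from
contiguous relations. Iwasaki \cite{Iwasaki1,Iwasaki2} took up the converse question
of what such an evaluation forces upon the parameters. The main theorem of
\cite{Iwasaki2} confirms the rationality and finiteness conjectures of
\cite{Iwasaki1}. Our purpose is to prove that theorem, in a sharper form, directly
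from textbook properties of the hypergeometric and gamma functions.

To a sextuple $\lambda=(p,q,r;a,b;x)$ in the region
\[
\cD^- := \{\, \lambda\in\R^6 \,:\, p>0,\ \ q>0,\ \ p+q<r,\ \ 0<x<1 \,\}
\]
we attach the meromorphic function $f(w;\lambda):=\hgF(pw+a,\,qw+b;\,rw;\,x)$ of
$w\in\C$. A {\sl gamma product formula} (GPF) expresses $f(w;\lambda)$ as $C\,d^w$
times a quotient of products of factors $\vG(w+\mathrm{const})$. If there is one,
then $\lambda$ solves the following problem.

\begin{problem} \label{prob:cf}
Determine those $\lambda$ for which $f(w+1;\lambda)/f(w;\lambda)$ belongs to $\C(w)$.
\end{problem}

By a {\sl solution} we always mean a solution to Problem \ref{prob:cf}, so a GPF is
never assumed. The following terminology is taken from \cite{Iwasaki2}.

\begin{definition} \label{def:integral}
We call $(p,q,r)$ the {\sl principal part} of $\lambda$, and call $\lambda$
{\sl integral} when $p,q,r\in\Z$. The {\sl multiples} of $\lambda$ are
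$k\lambda:=(kp,kq,kr;a,b;x)$ with $k\in\N=\{1,2,\dots\}$. A solution is
{\sl primitive} unless it is a multiple of a different solution.
\end{definition}

\begin{definition} \label{def:dual}
The {\sl dual} of $\lambda\in\cD^-$ is $\lambda':=(p,q,r;a',b';x)\in\cD^-$, where
\begin{equation} \label{eqn:dual}
a+a'=1-\frac{2p}{r}, \qquad b+b'=1-\frac{2q}{r}.
\end{equation}
\end{definition}

The idea of the proof is as follows. For an integral solution, the entire function
$u(w)=f(w;\lambda)/\vG(rw)$ satisfies $u(w)=P(w)\,u(w+1)$ with a polynomial $P$.
Another solution of the hypergeometric equation, positive for large $w$, satisfies
the same recurrence with an extra factor on the left, and this factor vanishes at
$w=-a/p$. It follows that $u(-a/p)=0$. But at that point the series for $u$ has the
single term $1/\vG(-ra/p)$, so $ra/p$ is a nonnegative integer. The same holds for
the dual, and then \eqref{eqn:dual} gives $p\mid r$ and $a<1$.

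\section{Main Results} \label{sec:results}

\begin{theorem} \label{thm:main}
Let $\lambda=(p,q,r;a,b;x)\in\cD^-$ be an integral solution.
\begin{enumerate}
\item[$(1)$] The integer $r-p-q$ is even, $p\mid r$, $q\mid r$, and
\begin{equation} \label{eqn:ab}
\frac{ra}{p}\in\Big\{0,1,\dots,\frac{r}{p}-2\Big\}, \qquad
\frac{rb}{q}\in\Big\{0,1,\dots,\frac{r}{q}-2\Big\}.
\end{equation}
In particular $a,b\in\Q\cap[0,1)$.
\item[$(2)$] There are constants $C,d>0$ and numbers $v_1,\dots,v_r$, unique up to
order, such that
\begin{equation} \label{eqn:gpf}
f(w;\lambda)=C\cdot d^w\cdot
\frac{\prod_{i=0}^{r-1}\vG\left(w+\frac{i}{r}\right)}{\prod_{i=1}^{r}\vG(w+v_i)}.
\end{equation}
All of $v_1,\dots,v_r$ lie in $\Q\cap[0,1)$.
\item[$(3)$] The number $x$ is algebraic.
\end{enumerate}
Moreover, each integer triple is the principal part of at most finitely many
solutions in $\cD^-$, and Algorithm $\ref{algorithm}$ finds them all in finitely
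many steps.
\end{theorem}

This contains \cite[Theorem 2.3]{Iwasaki2}. That theorem is stated for
``(A)-solutions'', which are the integral solutions with $r-p-q$ even. In place of
assertion (1) it says that $a,b\in\Q\cap[0,1)$ and that each of $p$, $q$ divides $r$
{\sl or} $r-p-q$. By \eqref{eqn:ab}, the first of the six patterns of candidates in
\cite[Table 3]{Iwasaki2} already accounts for all solutions.

\begin{remark} \label{rem:compare}
Our proof is related to earlier work as follows.
\begin{enumerate}
\item[(1)] The only previous proof we know is that of \cite[\S\S3--7]{Iwasaki2}. It
takes from \cite{Iwasaki1} the GPF, the algebraicity of $x$, and results on truncated
hypergeometric products and terminating sums. It then combines a connection formula
with Liouville's theorem and matches the poles of two gamma products. This leads to
seven types of dual pairs, which are excluded or estimated one at a time, and a
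further case analysis yields the divisibility conditions. Here the steps from the
connection formula onward are replaced by Proposition \ref{prop:key}, and the proof
of Theorem \ref{thm:main} quotes nothing from \cite{Iwasaki1,Iwasaki2}.
\item[(2)] The framework is not ours. That Kummer's solutions share one three-term
relation (Lemma \ref{lem:3tr}) is Ebisu's observation \cite{Ebisu}. Duality (Lemma
\ref{lem:dual}), the choice of the functions $G$ and $H$ below, and the idea of
exploiting that $H$ is entire in its parameters are from \cite{Iwasaki2}. The
statements of Lemmas \ref{lem:cfcr} and \ref{lem:gpf} go back to \cite{Iwasaki1}; for
the passage from a recurrence to a GPF see also Beukers and Forsg{\aa}rd \cite{BF}.
We prove these two lemmas by a comparison of signs and by the convexity argument of
Bohr and Mollerup \cite{Artin}, so that no asymptotic expansion is needed.
\item[(3)] On the boundary $q=0$, Iwasaki and Kusakabe \cite[Theorem 2.1]{IK} obtained
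$p\mid r$ and the first condition in \eqref{eqn:ab} for non-elementary solutions,
again by means of duality, reciprocity and a connection formula. Theorem
\ref{thm:main} shows that the same conditions hold in $\cD^-$.
\end{enumerate}
\end{remark}

It is asked in \cite[Problem 9.6]{Iwasaki2} whether $\cD^-$ contains infinitely many
primitive solutions. With one more lemma we can answer this question.

\begin{theorem} \label{thm:primitive}
Up to the exchange $(p,a)\leftrightarrow(q,b)$, every integral solution in $\cD^-$ is
a multiple of a solution whose principal part is one of
\begin{equation} \label{eqn:five}
(1,1,4), \quad (1,1,6), \quad (2,2,6), \quad (3,1,6), \quad (4,2,8).
\end{equation}
The region $\cD^-$ contains only finitely many primitive solutions, integral or not.
\end{theorem}

All five triples occur among the examples in \cite[Table 1]{Iwasaki1}. Theorem
\ref{thm:main} is proved in \S\S\ref{sec:kummer}--\ref{sec:rf}. Theorem
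\ref{thm:primitive}, on which it does not depend, is proved in \S\ref{sec:primitive}.

\section{Kummer's Solutions and Contiguous Relations} \label{sec:kummer}

Write $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$ and
$\delta:=\gamma-\alpha-\beta$. The regularized series
\[
\bF(\alpha,\beta;\gamma;z):=\frac{\hgF(\alpha,\beta;\gamma;z)}{\vG(\gamma)}
=\sum_{n=0}^{\infty}\frac{(\alpha)_n(\beta)_n}{\vG(\gamma+n)\,n!}\,z^n
\]
is entire in $(\alpha,\beta,\gamma)$. The transformations of Euler and Pfaff
\cite[Theorem 2.2.5]{AAR} read
\[
\bF(\alpha,\beta;\gamma;z)=(1-z)^{\delta}\,\bF(\gamma-\alpha,\gamma-\beta;\gamma;z)
=(1-z)^{-\beta}\,\bF\Big(\gamma-\alpha,\beta;\gamma;\frac{z}{z-1}\Big).
\]
With $\partial=d/dz$, the hypergeometric equation is
\begin{equation} \label{eqn:hge}
z(1-z)\,\partial^2y+\{\gamma-(\alpha+\beta+1)z\}\,\partial y-\alpha\beta\,y=0.
\end{equation}
We use three of Kummer's solutions \cite[\S2.9]{Erdelyi} on $0<z<1$, each entire in
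the parameters:
\begin{align*}
U&:=\bF(\alpha,\beta;\gamma;z), \\[1mm]
G&:=z^{1-\gamma}\,\bF(\alpha-\gamma+1,\beta-\gamma+1;2-\gamma;z) \\
 &\phantom{:}=z^{1-\gamma}(1-z)^{\delta}\,\bF(1-\alpha,1-\beta;2-\gamma;z), \\[1mm]
H&:=(1-z)^{\delta}\,\bF(\gamma-\alpha,\gamma-\beta;\delta+1;1-z) \\
 &\phantom{:}=z^{1-\gamma}(1-z)^{\delta}\,\bF(1-\alpha,1-\beta;\delta+1;1-z).
\end{align*}
Each of the operators
\[
L_1=z(1-z)\partial+\gamma-1-\beta z, \quad
L_2=z(1-z)\partial+\gamma-1-\alpha z, \quad
L_3=z\partial+\gamma-1
\]
sends each of $U$, $G$, $H$ to the same function with new parameters, times the
following factor.
\begin{equation} \label{eqn:table}
\begin{array}{c|c|c|c|c}
 & \mbox{new parameters} & U & G & H \\ \hline
L_1 & (\alpha-1,\beta;\gamma-1) & 1 & -(\alpha-1)(\gamma-\beta-1) & \alpha-1 \\
L_2 & (\alpha,\beta-1;\gamma-1) & 1 & -(\beta-1)(\gamma-\alpha-1) & \beta-1 \\
L_3 & (\alpha,\beta;\gamma-1) & 1 & (\gamma-\alpha-1)(\gamma-\beta-1) & -1
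\end{array}
\end{equation}
These classical formulas are checked by termwise differentiation. For the last row
use $z^{\gamma-2}L_3y=\partial(z^{\gamma-1}y)$, with the first expression for $G$ and
the second for $H$. For the first row put $m=z^{\gamma-1}(1-z)^{\beta-\gamma+1}$ and
$t=z/(1-z)$. Then
\[
z^{\gamma-2}(1-z)^{\beta-\gamma+2}L_1y=(1-z)^2\,\partial(my)=\frac{d}{dt}(my),
\]
and by Pfaff's transformation the series to be differentiated (for $z<1/2$, which
suffices by analyticity) are
\begin{gather*}
mU=t^{\gamma-1}\,\bF(\gamma-\alpha,\beta;\gamma;-t), \qquad
mG=\bF(1-\alpha,\beta-\gamma+1;2-\gamma;-t), \\
mH=(1-z)^{1-\alpha}\,\bF(1-\alpha,1-\beta;\delta+1;1-z).
\end{gather*}
The second row follows on exchanging $\alpha$ and $\beta$.

From now on $\lambda\in\cD^-$ is integral unless we say otherwise, and
\[
\alpha=pw+a, \qquad \beta=qw+b, \qquad \gamma=rw, \qquad s:=r-p-q>0.
\]
We write $U(w;z)$, $G(w;z)$, $H(w;z)$ for the three solutions of \eqref{eqn:hge}, and
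$u(w)$, $g(w)$, $h(w)$ for their values at $z=x$, adding $\lambda$ to the notation
when necessary. These values are entire functions of $w$, and
$u(w)=f(w;\lambda)/\vG(rw)$. For large real $w$ the series defining $U$ and $H$ have
positive parameters, so
\begin{equation} \label{eqn:pos}
u(w)>0, \qquad h(w)>0 \qquad \mbox{for all large real $w$}.
\end{equation}

\begin{lemma} \label{lem:3tr}
From $(p,q,r)$ one can compute $P(w;z)$ and $Q(w;z)$, polynomials over $\Q$ in $a$,
$b$, $w$, $z$, $z^{-1}$ and $(1-z)^{-1}$, such that for $Y=U,G,H$ we have
\begin{equation} \label{eqn:3tr}
\Psi_Y(w)\,Y(w;z)=P(w;z)\,Y(w+1;z)+Q(w;z)\,\partial Y(w+1;z),
\end{equation}
where $\Psi_U=1$ and
\[
\Psi_G=(-1)^{p+q}(\alpha)_p(\beta)_q(\gamma-\alpha)_{r-p}(\gamma-\beta)_{r-q},
\qquad \Psi_H=(-1)^s(\alpha)_p(\beta)_q.
\]
For no $(a,b)$ does $Q(w;z)$ vanish identically in $(w,z)$.
\end{lemma}
{\it Proof}.
Descend from $(\alpha+p,\beta+q;\gamma+r)$ to $(\alpha,\beta;\gamma)$ by $p$ steps
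$L_1$, then $q$ steps $L_2$, then $s$ steps $L_3$. The factors in \eqref{eqn:table}
multiply to $\Psi_Y$. Eliminating the higher derivatives of $Y(w+1;z)$ by
\eqref{eqn:hge} gives \eqref{eqn:3tr}. If $Q$ vanished identically, we would have
\[
\frac{U(w;z)}{U(w+1;z)}=\Psi_G(w)\,\frac{G(w;z)}{G(w+1;z)}.
\]
This is impossible: for fixed $w$ with $\gamma\notin\Z$, as $z\to0$ the left side
tends to $(\gamma)_r\neq0$ and the right side is $O(z^r)$. \eop

\begin{lemma} \label{lem:cfcr}
The sextuple $\lambda$ is a solution if and only if $Q(w;x)=0$ identically in $w$. In
that case the polynomial $P(w):=P(w;x)$ satisfies
\begin{equation} \label{eqn:2tr}
\begin{gathered}
u(w)=P(w)\,u(w+1), \\
\Psi_G(w)\,g(w)=P(w)\,g(w+1), \qquad \Psi_H(w)\,h(w)=P(w)\,h(w+1).
\end{gathered}
\end{equation}
\end{lemma}
{\it Proof}.
Note that $\lambda$ is a solution exactly when $u(w+1)/u(w)$ is rational. If
$Q(w;x)\equiv0$, then \eqref{eqn:3tr} becomes \eqref{eqn:2tr} and $\lambda$ is a
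solution. Suppose now that $\lambda$ is a solution but $Q(w;x)\not\equiv0$. By
\eqref{eqn:3tr} the function $T(w):=\partial U(w;x)/U(w;x)$ is rational. We determine
its sign near $w=-\infty$ in two ways. Write $U=\sum c_nz^n$, so that
\[
(n+1)(\gamma+n)\,c_{n+1}=(\alpha+n)(\beta+n)\,c_n.
\]

For large positive $w$ we have $\alpha>0$ and $0<\beta<\gamma$. Hence $c_n>0$ and
$(\alpha\beta/\gamma)\,c_n\le(n+1)\,c_{n+1}\le(\alpha+n)\,c_n$. Multiplying by $x^n$
and summing gives $\alpha\beta/\gamma\le T\le\alpha+xT$, that is,
\[
\frac{\alpha\beta}{\gamma}\le T(w)\le\frac{\alpha}{1-x}.
\]
So the rational function $T(w)/w$ has a finite positive value at $\infty$. Therefore
$T(w)<0$ for all large negative $w$.

Next take $w=-j/r$ with $j\in\N$. Among any $r$ consecutive values of $j$, at most
$p$ make $\alpha$ an integer and at most $q$ make $\beta$ an integer. As $p+q<r$,
\begin{equation} \label{eqn:lattice}
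\mbox{there are arbitrarily large $j$ such that $\alpha,\beta\notin\Z$ at $w=-j/r$.}
\end{equation}
For such $j$ we have $c_0=\dots=c_j=0\neq c_{j+1}$. If $j$ is large, then $\alpha+n$,
$\beta+n$ and $\gamma+n$ are positive for all $n>j$. Thus $c_{j+1},c_{j+2},\dots$ all
have the same sign, and $T(-j/r)>0$. This is a contradiction. \eop

\section{Duality and Gamma Product Formula} \label{sec:duality}

\begin{lemma} \label{lem:dual}
If $\lambda$ is a solution, then so is $\lambda'$. The polynomials $P_\lambda$ and
$P_{\lambda'}$ given by Lemma $\ref{lem:cfcr}$ satisfy
\begin{equation} \label{eqn:PP}
\Psi_G(w)=x^{-r}(1-x)^s\,P_\lambda(w)\,P_{\lambda'}\big(\tfrac2r-1-w\big).
\end{equation}
\end{lemma}
{\it Proof}.
By \eqref{eqn:dual} the parameters belonging to $\lambda'$ at the point $\frac2r-w$
are $(1-\alpha,1-\beta;2-\gamma)$. The second expression for $G$ therefore says
\begin{equation} \label{eqn:g}
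g(w)=x^{1-\gamma}(1-x)^{\delta}\,u\big(\tfrac2r-w;\lambda'\big),
\end{equation}
and the recurrence for $g$ in \eqref{eqn:2tr} becomes
\[
\Psi_G(w)\,u\big(\tfrac2r-w;\lambda'\big)
=x^{-r}(1-x)^s\,P_\lambda(w)\,u\big(\tfrac2r-1-w;\lambda'\big).
\]
Hence $\lambda'$ is a solution. Comparison with the first recurrence in
\eqref{eqn:2tr} for $\lambda'$ gives \eqref{eqn:PP}. \eop

\begin{lemma} \label{lem:gpf}
If $\lambda$ is a solution, then $P$ has degree $r$. Formula \eqref{eqn:gpf} holds
for some $C,d>0$ if and only if $-v_1,\dots,-v_r$ are the roots of $P$.
\end{lemma}
{\it Proof}.
We have $f(w+1;\lambda)/f(w;\lambda)=(rw)_r/P(w)$, which gives the ``only if'' part.
As $w\to+\infty$ this ratio is asymptotic to $d\,w^k$ with $d>0$ and $k=r-\deg P$, so
$\log f(N;\lambda)=kN\log N+O(N)$ for large $N\in\N$. On the other hand
$1\le f(w;\lambda)\le(1-x)^{-\alpha}$ as soon as $\alpha>0$ and $0<\beta<\gamma$.
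Hence $k=0$.

Let $-v_1,\dots,-v_r$ be the roots of $P$, which are real by \eqref{eqn:PP}. Then
\eqref{eqn:gpf} holds with $C$ replaced by a meromorphic function $C(w)$ of period
$1$, positive for large real $w$. For such $w$, Euler's integral
\[
\frac{\vG(\beta)\vG(\gamma-\beta)}{\vG(\gamma)}\,f(w;\lambda)
=\int_0^1t^{\beta-1}(1-t)^{\gamma-\beta-1}(1-xt)^{-\alpha}\,dt
\]
is log-convex in $w$ by H\"older's inequality. Since $(\log\vG)''(t)\to0$ as
$t\to+\infty$, we obtain $\liminf_{w\to+\infty}(\log C)''(w)\ge0$. Being periodic,
$\log C(w)$ is therefore convex, and hence constant. \eop

\section{Rationality and Finite Cardinality} \label{sec:rf}

We come to the main step.

\begin{proposition} \label{prop:key}
If $\lambda$ is a solution, then $ra/p$ and $rb/q$ are nonnegative integers.
\end{proposition}
{\it Proof}.
Put $P_N(w):=P(w)P(w+1)\cdots P(w+N-1)$. Iterating \eqref{eqn:2tr} gives
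\[
u(w)=P_N(w)\,u(w+N), \qquad
(-1)^{sN}(\alpha)_{pN}(\beta)_{qN}\,h(w)=P_N(w)\,h(w+N).
\]
Take $w=w_0:=-a/p$, where $\alpha=0$, and use \eqref{eqn:pos} to choose $N\ge1$ with
$h(w_0+N)>0$. The second identity gives $P_N(w_0)=0$, and then the first gives
$u(w_0)=0$. But
\[
u(w_0)=\bF(0,\,qw_0+b;\,rw_0;\,x)=\frac{1}{\vG(-ra/p)},
\]
so $ra/p\in\Z_{\ge0}$. The same argument applies at $w=-b/q$. \eop

\noindent
{\it Proof of Theorem $\ref{thm:main}$}.
Assertion (1). By Proposition \ref{prop:key} and Lemma \ref{lem:dual}, both $ra/p$
and $ra'/p$ are nonnegative integers. By \eqref{eqn:dual} their sum is $r/p-2$. This
proves $p\mid r$ and the first half of \eqref{eqn:ab}, and $(q,b)$ is treated in the
same way. For large $w$, \eqref{eqn:pos} and \eqref{eqn:2tr} give $P(w)>0$ and then
$\Psi_H(w)>0$. Hence $s$ is even.

Assertion (2). Existence and uniqueness are Lemma \ref{lem:gpf}. By \eqref{eqn:PP}
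each $-v_i$ is a root of $\Psi_G$. So $v_i$ is one of the numbers
\[
\frac{k+a}{p}\quad(0\le k\le p-1), \qquad \frac{k-a}{r-p}\quad(0\le k\le r-p-1),
\]
with $k\in\Z$, or one of their analogues for $(q,b)$. By assertion (1) these are
rational and less than $1$. Since $a,b\ge0$, we have $u(w)>0$ for {\sl every} $w>0$.
Thus $P$ has no positive root, which means $v_i\ge0$.

Assertion (3) and finiteness. Given $(p,q,r)$, condition \eqref{eqn:ab} leaves
finitely many pairs $(a,b)$, all rational. For each of them write
\begin{equation} \label{eqn:Qnu}
Q(w;z)=\sum_{\nu}Q_\nu(z)\,w^\nu, \qquad Q_\nu(z)\in\Q\big[z,z^{-1},(1-z)^{-1}\big].
\end{equation}
By Lemma \ref{lem:3tr} the $Q_\nu$ are not all zero, so their common zeros in $(0,1)$
are algebraic and finite in number. By Lemma \ref{lem:cfcr} these zeros are exactly
the $x$ for which $\lambda$ is a solution. This also proves that the following
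algorithm is correct. \eop

\begin{algorithm} \label{algorithm}
The input is a triple of positive integers with $p+q<r$.
\begin{enumerate}
\item[(1)] Unless $p\mid r$, $q\mid r$ and $r-p-q$ is even, there is no solution.
\item[(2)] For each of the $(r/p-1)(r/q-1)$ pairs $(a,b)$ in \eqref{eqn:ab}, compute
$Q(w;z)$ as in Lemma \ref{lem:3tr}. Form the greatest common divisor in $\Q[z]$ of
the numerators of the $Q_\nu$ in \eqref{eqn:Qnu}.
\item[(3)] Isolate the roots $x\in(0,1)$ of this polynomial by Sturm's method, and
output $(p,q,r;a,b;x)$ for each of them. The numbers $d$ and $v_i$ in \eqref{eqn:gpf}
are read off from $P(w;x)=d^{-1}r^r\prod_{i=1}^r(w+v_i)$.
\end{enumerate}
\end{algorithm}

\section{Primitive Solutions} \label{sec:primitive}

Let $\lambda\in\cD^-$ be an integral solution with GPF \eqref{eqn:gpf}, and put
$S(w):=\sin\pi\alpha\,\sin\pi\beta$. Up to duality, the next identity is contained
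in \cite[Lemmas 5.3 and 5.4]{Iwasaki2}. We derive it without the connection formula.

\begin{lemma} \label{lem:sine}
For some constant $c$, the product $\prod_{i=1}^r\sin\pi(w+v_i)$ is a nonzero
constant multiple of $S(w)+c\sin\pi\gamma$.
\end{lemma}
{\it Proof}.
Let $v_i'$ be the numbers in the GPF for $\lambda'$ and put $v_i^*:=1-\frac2r-v_i'$.
By \eqref{eqn:PP} the $2r$ numbers $-v_i$, $-v_i^*$ are the roots of $\Psi_G$. Write
$\doteq$ for equality up to a factor $A\cdot B^w$ with $A\neq0$ and $B>0$. From
\eqref{eqn:gpf}, \eqref{eqn:g} and Gauss's multiplication formula we get
\begin{gather*}
u(w)\doteq\prod_{i=1}^r\frac{1}{\vG(w+v_i)}, \qquad
g(w)\doteq\prod_{i=1}^r\frac{1}{\vG(1-w-v_i^*)}, \\
\begin{split}
K(w)&:=\vG(1-\alpha)\,\vG(1-\beta)\,\vG(\alpha-\gamma+1)\,\vG(\beta-\gamma+1) \\
&\phantom{:}\doteq\prod_{i=1}^r\vG(1-w-v_i)\,\vG(1-w-v_i^*).
\end{split}
\end{gather*}
By the reflection formula, $\Theta:=\pi^2u/(gK)\doteq\prod_i\sin\pi(w+v_i)$. Here
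$B=1$, because \eqref{eqn:2tr} and $K(w)=\pm\Psi_G(w)K(w+1)$ give
$\Theta(w+1)=\pm\Theta(w)$.

Suppose that $\gamma=1-n$ with $n\in\N$ large. The series for $u$ then starts with
the term in $x^n$, and shifting the index shows $u=(\alpha)_n(\beta)_n\,g$, where
$g>0$. Hence $\Theta=S$ at these points. So $e^{\pi\mathrm{i}rw}(\Theta-S)$ is a
polynomial of degree at most $2r$ in $e^{\pi\mathrm{i}w}$ that vanishes at all
$2r$-th roots of unity. Therefore $\Theta-S=c\sin\pi\gamma$. \eop

\noindent
{\it Proof of Theorem $\ref{thm:primitive}$}.
Apply Lemma \ref{lem:sine} to $\lambda'$ at the point $\frac2r-w$. It shows that
$\prod_i\sin\pi(w+v_i^*)$ is a nonzero multiple of $S+c'\sin\pi\gamma$ for some
constant $c'$. Since $-v_i$, $-v_i^*$ are the roots of $\Psi_G$, the multiplication
formula for the sine gives
\[
(S+c\sin\pi\gamma)(S+c'\sin\pi\gamma)
=\kappa\,S\,\sin\pi(\gamma-\alpha)\,\sin\pi(\gamma-\beta)
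=\kappa\,S\,(S+\sin\pi\gamma\,\sin\pi\delta)
\]
with a constant $\kappa$. At a point \eqref{eqn:lattice} we find $\kappa=1$, and so
\[
cc'\sin\pi\gamma=S\cdot(\sin\pi\delta-c-c').
\]
Expand the right side into sines and cosines, and call $|n|$ the frequency of a term
$\sin\pi(nw+\mathrm{const})$. Only $\sin\pi\gamma$ has frequency $r$. The terms of
lower frequency give
\begin{multline*}
\sin\pi(\delta+\alpha-\beta)+\sin\pi(\delta-\alpha+\beta)
+\sin\pi(\alpha+\beta-\delta) \\
=2(c+c')\{\cos\pi(\alpha-\beta)-\cos\pi(\alpha+\beta)\}.
\end{multline*}
We may assume $p\ge q$. The five frequencies are, in order,
\[
s+p-q, \qquad |s-p+q|, \qquad |p+q-s|, \qquad p-q, \qquad p+q,
\]
and each of the first three must either be zero or occur again in the list.

If $p=q$, the third frequency lies in $\{0,s,2p\}$, so $s\in\{2p,p,4p\}$. If $p>q$,
the first frequency exceeds the second and the fourth. It therefore equals the third
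or the fifth, that is, $s=q$ or $s=2q$. Then $p\mid r$ and $q\mid r$ force $p=2q$ or
$p=3q$, respectively. Thus $(p,q,r)$ is proportional to one of $(1,1,4)$, $(1,1,3)$,
$(1,1,6)$, $(2,1,4)$, $(3,1,6)$. As $s$ is even, $(p,q,r)=k\,(p_0,q_0,r_0)$ with
$k\in\N$ and $(p_0,q_0,r_0)$ in the list \eqref{eqn:five}.

Since $p_0+q_0\equiv r_0 \bmod 2$, the shift $w\mapsto w+1/k$ multiplies
$S+c\sin\pi\gamma$ by $(-1)^{r_0}$. By Lemma \ref{lem:sine} the multi-set $\{v_i\}$
modulo $\Z$ is invariant under adding $1/k$. So is $\{i/r\}$, because $k\mid r$. By
\eqref{eqn:gpf} the ratio $f(w+1/k;\lambda)/f(w;\lambda)$ is rational. Hence
$\lambda_0:=(p_0,q_0,r_0;a,b;x)$ is a solution with $\lambda=k\lambda_0$, which proves
the first assertion. By Theorem \ref{thm:main} there are only finitely many such
$\lambda_0$.

To include non-integral solutions we quote \cite[Theorem 2.2]{Iwasaki1}: every
solution in $\cD^-$ has $r\in\Z$, and either $p,q\in\Z$ or $p,q\in\frac12+\Z$. Let
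$\lambda\in\cD^-$ now be any primitive solution. Then $2\lambda$ is an integral
solution, so $2\lambda=k\lambda_0$ as above. If $k$ is even, primitivity gives
$\lambda=\lambda_0$. If $k$ is odd, $f(w;\lambda_0)$ changes by a rational factor
under the shifts by $1$ and by $k/2$, hence under the shift by $1/2$. Halving the
principal part of $\lambda_0$ then gives a solution of which $\lambda$ is the $k$-th
multiple, so $k=1$ and $2\lambda=\lambda_0$. Each $\lambda_0$ thus accounts for at
most two primitive solutions. \eop

\end{document}
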